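\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\renewcommand{\SS}{\mathbb S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\fS}{\mathfrak S}
\newcommand{\one}{\mathbf 1}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant
\numberwithin{equation}{section}

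\begin{document}

\title[Optimal inverse localization on flat tori]{The optimal scale and rate of inverse localization on flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enciso, Garc\'\i a-Ruiz and Peralta-Salas proved that the rescaled eigenfunctions of a flat torus $\RR^d/\Ga$ approximate all solutions of $\De h+h=0$, along some sequence of eigenvalues, exactly when the spectrum is given by a multiple of an integer quadratic form. We determine along which sequences, on how large a ball and how fast this happens. The admissible sequences are precisely those whose multiplicities tend to infinity. For every eigenvalue of multiplicity $N^{d-1}$, bounded solutions can be approximated on a ball of $cN$ wavelengths but not, in general, on one of $CN$ wavelengths, and for $r\leq cN$ the optimal error on the ball of radius~$r$ lies between $(r/N)^{CN}$ and $(r/N)^{cN}$. In dimension three the upper bound is proved for a positive proportion of the eigenvalues, and for all of them with $N^{1-\ep}$ in place of~$N$. As a consequence, on such a three-dimensional torus precision~$\ep$ is reached at an eigenvalue $O(\log^4(1/\ep))$, whereas the previous bound was superpolynomial in~$1/\ep$.
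\end{abstract}

\maketitle

\section{Introduction}

Seen at the scale of its wavelength, a high energy Laplace eigenfunction looks like a solution of the Helmholtz equation
\begin{equation}\label{Helm}
\De h+h=0\,.
\end{equation}
Inverse localization is the problem of reproducing a prescribed solution in this way. We study it on the flat tori $\TT_\Ga:=\RR^d/\Ga$, $d\geq2$, whose eigenvalues are the values on~$\ZZ^d$ of a positive definite quadratic form~$Q_\Ga$.

Given an eigenvalue $\la>0$, let $\cV_\la$ be the space of functions $u(\cdot/\sqrt\la)$, where $u$ is a real solution of $\De u+\la u=0$ on~$\TT_\Ga$. Its dimension is the multiplicity~$m_\la$. We write $B_r\subset\RR^d$ for the ball of radius~$r$ about the origin, with $B_\infty:=\RR^d$.

\begin{definition}
{\em Inverse localization holds along}\/ a sequence of eigenvalues~$\la_j$ if $\inf_{v\in\cV_{\la_j}}\|h-v\|_{C^l(B_r)}\to0$ for all finite $r,l$ and every real solution~$h$ of~\eqref{Helm} on~$\RR^d$. For $0<r<R\leq\infty$, the {\em localization error}\/ is
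\[
E_\la(r,R):=\sup_h\,\inf_{v\in\cV_\la}\|h-v\|_{L^\infty(B_r)}\,,
\]
where $h$ ranges over the real solutions of~\eqref{Helm} on~$B_R$ with $|h|\leq1$.
\end{definition}

Extending a result for the standard torus~\cite{EPT}, Enciso, Garc\'\i a-Ruiz and Peralta-Salas~\cite{EGP} showed that inverse localization holds along some sequence if and only if $Q_\Ga$ is proportional to a form with integer coefficients. We call these tori {\em arithmetic}. Integrable billiards were considered later in~\cite{EGP2}. The proof in~\cite{EGP} selects eigenvalues whose lattice points equidistribute, and it gives no rate. A quantitative version for the standard three-dimensional torus was recently obtained by Charron~\cite{Charron}: on a fixed domain, an error~$\ep$ is attained at some eigenvalue $\la\leq\ep^{-C\log\log(1/\ep)}$. Both arguments replace an integral over the sphere by a Riemann sum.

Our main result is that the true error is far smaller, and that it is governed by the multiplicity alone:

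\begin{theorem}\label{T.main}
Let $\TT_\Ga$ be arithmetic and $d\neq3$. There are $c,C>0$, depending only on~$\Ga$, such that for every eigenvalue $\la>0$ and every $0<R\leq\infty$, with
\[
N:=m_\la^{1/(d-1)}\,,\qquad R_*:=\min\{R,N\}\,,
\]
one has
\begin{align}
(r/R_*)^{CN}\leq E_\la(r,R)&\leq (r/R_*)^{cN} &&\text{if } 0<r\leq cR_*\,,\label{rate}\\
E_\la(r,R)&\geq 1/2 &&\text{if } CN\leq r<R\,.\label{fail}
\end{align}
\end{theorem}

In dimension three the statement is slightly weaker:

\begin{theorem}\label{T.3}
Let $\TT_\Ga$ be arithmetic and $d=3$. The lower bounds in~\eqref{rate} and~\eqref{fail} hold for every eigenvalue. The upper bound in~\eqref{rate} holds:
\begin{enumerate}
\item for every eigenvalue and every $\ep>0$, if one redefines $N:=m_\la^{1/2-\ep}$ and lets $c$ depend on~$\ep$;
\item with $N=m_\la^{1/2}$, for at least $c\La$ distinct eigenvalues in $(\La/2,\La]$ whenever $\La$ is large. These eigenvalues satisfy $m_\la\geq c\sqrt\la$.
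\end{enumerate}
\end{theorem}

We do not know whether the $\ep$ in~(1) can be removed, and the constant there is ineffective. This loss is harmless for the following characterization, which contains the main theorem of~\cite{EGP}:

\begin{corollary}\label{C.seq}
On a flat torus of any dimension $d\geq2$, inverse localization holds along~$\la_j$ if and only if the torus is arithmetic and $m_{\la_j}\to\infty$.
\end{corollary}

Let us illustrate these statements. If $d\geq5$, it is classical that $m_\la\asymp\la^{d/2-1}$ on an arithmetic torus. Hence every large eigenvalue reproduces all bounded Helmholtz solutions on a geodesic ball of radius
\[
c\,\la^{-\frac1{2(d-1)}}\,,
\]
far beyond the scale $\la^{-1/2}$ of~\cite{EGP}, and only the constant~$c$ can be improved. On a fixed number of wavelengths, $-\log E_\la(r,\infty)\asymp\la^{\frac{d-2}{2(d-1)}}\log\la$. If $d=2$, Corollary~\ref{C.seq} applies even to Cilleruelo's circles~\cite{Cil}, whose lattice points accumulate at just four directions, so equidistribution is not necessary. If $d=3$, Theorem~\ref{T.domains} below lowers Charron's bound to $\la\leq C\log^4(1/\ep)$. As in~\cite{EGP}, no condition is imposed on the size of the eigenfunction away from the ball.

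The number $m_\la^{1/(d-1)}$ also appears in the work of Germain, Moyano and Zhu~\cite{GMZ}, who count dimensions to find an eigenfunction vanishing to that order. Dimension counting gives our lower bounds too, but it cannot show that {\em every}\/ solution is approximated. For this we use two ingredients. The first is an approximation theorem for plane waves that only requires many directions to be separated from each other (for well chosen directions, see~\cite{MHP}). It adapts the approach of Ronkin~\cite{Ronkin} and Berndtsson~\cite{Bern} to real zeros of entire functions, and our measure of separation is modeled on Yomdin's discrete Remez inequality~\cite{Yomdin}. The second is a sharp bound for the number of close pairs of lattice points on an ellipsoid. Counting such pairs with the mass formula is an idea that goes back to Linnik and was developed by Bourgain, Rudnick and Sarnak~\cite{BRS}; related estimates in higher dimensions can be found in~\cite{BD,Sardari}.

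Sections~\ref{S.freq} and~\ref{S.Bessel} contain preliminaries, and the negative results are proved in Section~\ref{S.lower}. The two ingredients above occupy Sections~\ref{S.zeros} and~\ref{S.pairs} and are combined in Section~\ref{S.proof}. Section~\ref{S.app} gives applications.

\section{Frequencies of rescaled eigenfunctions}\label{S.freq}

Write the dual lattice as $B_\Ga\ZZ^d$, so that $Q_\Ga(k)=4\pi^2|B_\Ga k|^2$. With $e_\xi(x):=e^{ix\cdot\xi}$, the space $\cV_\la$ consists of the real parts of the complex linear combinations of the $e_\zeta$ with $\zeta$ in
\[
Z_\la:=\{2\pi B_\Ga k/\sqrt\la:\ k\in\ZZ^d,\ Q_\Ga(k)=\la\}\subset\SS^{d-1}\,.
\]
A set is {\em $\de$-separated}\/ if its points are at mutual distance at least~$\de$. We define
\[
S_\la:=\max\{\de^{d-2}\,\#Z:\ 0<\de\leq1,\ Z\subset Z_\la\text{ is $\de$-separated}\}\,.
\]
Note that $S_\la\geq1$, and that $S_\la=m_\la$ when $d=2$.

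The constants $c,C$, and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, may change from line to line. Unless otherwise stated they depend only on~$\Ga$, and on~$\ep$ when it appears in an exponent.

\section{Fourier--Bessel expansions of Helmholtz solutions}\label{S.Bessel}

Let $\si$ be the uniform probability measure on~$\SS^{d-1}$ and put
\[
j_l(s):=\Ga(\tfrac d2)\,(2/s)^{\frac d2-1}J_{l+\frac d2-1}(s)\,.
\]
A solution of~\eqref{Helm} on~$B_R$ has a locally uniformly convergent expansion
\begin{equation}\label{FB}
h(x)=\sum_{l\geq0}j_l(|x|)\,Y_l(x/|x|)\,,
\end{equation}
where $Y_l$ is a spherical harmonic of degree~$l$. Such harmonics satisfy $\|Y_l\|_\infty\leq C^{l+1}\|Y_l\|_{L^2(\si)}$ and
\begin{equation}\label{FH}
j_l(|x|)\,Y_l(x/|x|)=i^{-l}\int e_\xi(x)\,Y_l(\xi)\,d\si(\xi)\,.
\end{equation}

\begin{lemma}\label{L.Bessel}
For all $l\geq0$ and $s>0$,
\[
|j_l(s)|\leq C^{l+1}\min\Big\{1,\frac s{l+1}\Big\}^l\,.
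\]
If $s\leq\frac{l+1}2$, then also $j_l(s)\geq C^{-l-1}\big(\frac s{l+1}\big)^l$.
\end{lemma}

\begin{proof}
Evaluating~\eqref{FH} at a maximum of~$|Y_l|$ gives $|j_l|\leq1$. Let $\nu:=l+\frac d2-1$ and let $z_1<z_2<\cdots$ be the positive zeros of~$J_\nu$. By~\cite[\S3.31 and Chapter~XV]{Watson},
\[
j_l(s)=\frac{\Ga(d/2)\,s^l}{2^l\,\Ga(l+d/2)}\prod_k\Big(1-\frac{s^2}{z_k^2}\Big)\,,
\]
the product has modulus at most~1, $z_1>\nu$ and $\sum z_k^{-2}=\frac1{4(\nu+1)}$. Thus $z_1^2\geq\max\{\nu^2,4(\nu+1)\}\geq(\nu+1)^2/2$. For $s\leq\frac{l+1}2$ we get $s^2/z_k^2\leq\frac12$, so the product is at least $\exp(-2s^2\sum z_k^{-2})\geq e^{-(l+1)/8}$. Stirling's formula finishes the proof.
\end{proof}

\section{Obstructions to inverse localization}\label{S.lower}

In this section the torus is arbitrary. The first result only uses that $\dim\cV_\la=m_\la$.

\begin{theorem}\label{T.lower}
Let $N,R_*$ be as in Theorem~\ref{T.main}. Then $E_\la(r,R)\geq(r/R_*)^{CN}$ if $r\leq R_*/2$, and $E_\la(r,R)\geq\frac12$ if $CN\leq r<R$.
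\end{theorem}

\begin{proof}
Let $r\leq R_*/2$, and let $\|\cdot\|$ be the $L^2$ norm for the normalized Lebesgue measure of~$B_r$. For some $L\leq CN$, the real sums~\eqref{FB} restricted to $l\leq L$ form a space of dimension greater than~$m_\la$. One of them, $h$, is therefore orthogonal to~$\cV_\la$ and has $\|h\|=1$. Its distance to~$\cV_\la$ in $L^\infty(B_r)$ is at least~1.

Set $s_l:=\min\{r,\frac{l+1}2\}$, so that $s_l/r\geq1/N$. The terms of~\eqref{FB} are orthogonal on each sphere, so Lemma~\ref{L.Bessel} yields
\[
1\geq\|Y_l\|_{L^2(\si)}\Big(\frac d{r^d}\int_0^{s_l}j_l(s)^2s^{d-1}\,ds\Big)^{1/2}\geq C^{-N}\|Y_l\|_\infty\Big(\frac{s_l}{l+1}\Big)^l\,.
\]
Using the lemma again,
\[
\|h\|_{L^\infty(B_R)}\leq C^N\sum_{l\leq L}\Big(\frac{\min\{R,l+1\}}{s_l}\Big)^l\leq C^N\sum_{l\leq L}\Big(\frac{CR_*}r\Big)^l\leq\Big(\frac{R_*}r\Big)^{CN}\,.
\]
Dividing $h$ by this norm proves the first claim.

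For the second, pick $4m_\la$ unit vectors $\xi_j$ that are $(c/N)$-separated, and a smooth probability density~$\phi$ supported in~$B_1$. We work in $L^2(r^{-d}\phi(x/r)\,dx)$. The points $r\xi_j$ are $(cr/N)$-separated and $\widehat\phi$ decays rapidly, so for $r\geq CN$ the Gram matrix of the unit vectors $e_{\xi_j}$ has absolute row sums, and hence norm, at most~2. If $\Pi$ is the orthogonal projection onto $\cV_\la+i\cV_\la$, it follows that $\sum_j\|\Pi e_{\xi_j}\|^2\leq2m_\la$. Some $e_{\xi_j}$ is then at squared distance at least~$\frac12$ from this space, and its real or imaginary part is at distance at least~$\frac12$ from~$\cV_\la$.
\end{proof}

The other obstruction was found in~\cite{EGP}. We include a version of that argument for completeness.

\begin{lemma}\label{L.irr}
If $\TT_\Ga$ is not arithmetic, inverse localization fails along every sequence.
\end{lemma}

\begin{proof}
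Write $Q_\Ga=\sum\be_iQ_i$, with nonzero integer forms~$Q_i$ and real numbers~$\be_i$ independent over~$\QQ$. For $k\in\ZZ^d$, the value $Q_\Ga(k)$ determines $Q_1(k)$. So the form $Q_1(B_\Ga^{-1}\xi)$ is constant on each~$Z_\la$, and by hypothesis its traceless part~$P$ is nonzero. Every $v\in\cV_\la$ thus satisfies $|P(-i\nabla)v(0)|\leq C|v(0)|$. But $h(x):=\int P(\xi)\cos(x\cdot\xi)\,d\si(\xi)$ has $h(0)=0$ and $P(-i\nabla)h(0)=\int P^2\,d\si>0$, so it is not a $C^2$ limit of such functions.
\end{proof}

\section{Separated frequencies and zeros of entire functions}\label{S.zeros}

Here we bound the error in terms of~$S_\la$, again on an arbitrary torus.

\begin{theorem}\label{T.upper}
If $0<S\leq S_\la$ and $r\leq c\min\{R,S\}$, then
\[
E_\la(r,R)\leq\Big(\frac r{\min\{R,S\}}\Big)^{cS}\,.
\]
\end{theorem}

The reason is that a periodic entire function with many separated real zeros must be small on the whole real space. Let $q:=d-1$, $\TT^q:=\RR^q/2\pi\ZZ^q$ and $s_0:=\pi\sqrt q+1$.

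\begin{lemma}\label{L.zeros}
Let $F$ be a $2\pi\ZZ^q$-periodic entire function on~$\CC^q$ that vanishes on a $\de$-separated set $W\subset\TT^q$, with $\de\leq1$. For all $s\geq s_0$,
\[
\sup_{\RR^q}|F|\leq\exp\big(-c_0\,s\,\de^{q-1}\#W\big)\sup_{|\operatorname{Im}z|\leq s}|F(z)|\,,
\]
where $c_0>0$ depends only on~$q$.
\end{lemma}

\begin{proof}
We may assume that the last supremum equals~1. The Ronkin function
\[
U(y):=(2\pi)^{-q}\int_{\TT^q}\log|F(x+iy)|\,dx
\]
is convex on~$\RR^q$, being a plurisubharmonic function of $x+iy$ that does not depend on~$x$. The measure $\De U$ is the projection to the $y$~variable of the positive measure $(2\pi)^{-q}\De\log|F|$ on $\TT^q\times\RR^q$. By Lelong's inequality~\cite[Chapter~2]{LG}, $\De\log|F|$ gives mass at least $c\rho^{2q-2}$ to any ball of radius~$\rho$ centered at a zero of~$F$. The balls of radius $\de/2$ about the points of~$W$ are disjoint, whence
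\[
\De U(\{|y|<\de\})\geq c\,\de^{2q-2}\,\#W\,.
\]
Let $\overline U(t)$ be the mean of~$U$ over $\{|y|=t\}$. This function is convex and nondecreasing, and by the divergence theorem its right derivative at $t=\de$ is at least $c\,\de^{q-1}\#W$. By convexity the same holds for all $t\geq\de$. Since $\overline U(s)\leq0$ and $s\geq2$,
\[
\overline U(t)\leq\overline U(1)\leq-c\,s\,\de^{q-1}\#W\qquad\text{for }t\leq1\,.
\]
Now take $x_0\in\RR^q$. The ball of~$\CC^q$ with center~$x_0$ and radius~$s_0$ contains $x_0+[-\pi,\pi]^q+i\{|y|<1\}$, and $\log|F|\leq0$ on that ball. The sub-mean value inequality gives $\log|F(x_0)|\leq c\int_{|y|<1}U\,dy$, which proves the lemma.
\end{proof}

We transfer this to the sphere using spherical coordinates,
\[
\omega(\theta):=(\cos\theta_1,\ \sin\theta_1\cos\theta_2,\ \dots,\ \sin\theta_1\cdots\sin\theta_q)\,.
\]
The map $\omega:\TT^q\to\SS^{d-1}$ is onto and 1-Lipschitz, so choosing one preimage of each point of a $\de$-separated set gives a $\de$-separated set. It is also entire, with $|\omega(z)|\leq\sqrt d\,e^{d|\operatorname{Im}z|}$. Hence any entire function~$f$ on~$\CC^d$ that vanishes on~$Z_\la$ satisfies
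\begin{equation}\label{small}
\sup_{\SS^{d-1}}|f|\leq e^{-c_0sS_\la}\sup\big\{|f(\zeta)|:\zeta\in\CC^d,\ |\zeta|\leq\sqrt d\,e^{ds}\big\}\,,\qquad s\geq s_0\,.
\end{equation}

\begin{lemma}\label{L.plane}
Let $0<S\leq S_\la$ and $M:=\max\{1,c_0S/d\}$. For all $\xi\in\SS^{d-1}$ and $r>0$, the distance in $C(\overline{B_r})$ from $e_\xi$ to $\cV_\la+i\cV_\la$ is at most $(Cr/M)^M$.
\end{lemma}

\begin{proof}
If $M=1$, use that $|e_\xi-e_\zeta|\leq2r$ for any $\zeta\in Z_\la$. If $M/r<e^{ds_0}$, use that the distance is at most~1. In the remaining case define $s\geq s_0$ by $e^{ds}=M/r$. By the Hahn--Banach theorem, the distance equals $|f(\xi)|$ for some function $f(\zeta)=\int e^{ix\cdot\zeta}\,d\mu(x)$ that vanishes on~$Z_\la$, where $\mu$ is a measure on~$\overline{B_r}$ of total variation at most~1. As $|f(\zeta)|\leq e^{r|\zeta|}$, \eqref{small} gives
\[
|f(\xi)|\leq e^{-dsM+\sqrt d\,M}=(e^{\sqrt d}\,r/M)^M\,.\qedhere
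\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.upper}]
Let $M$ be as above, $\rho:=\min\{R,M\}$, and let $h$ be a real solution with $|h|\leq1$ on~$B_\rho$. In~\eqref{FB} we have $|j_l(s)|\,\|Y_l\|_{L^2(\si)}\leq1$ for $s<\rho$. Taking $s=\frac12\min\{\rho,l+1\}$ in Lemma~\ref{L.Bessel},
\[
\|Y_l\|_\infty\leq C^{l+1}\max\Big\{1,\frac{l+1}\rho\Big\}^l\,.
\]
For $l>M$, the $l$-th term of~\eqref{FB} is thus at most $C^{l+1}(r/\rho)^l$ on~$B_r$. If $r/\rho$ is small, these terms add up to at most $(Cr/\rho)^M$.

By~\eqref{FH}, the other terms add up to $\int e_\xi\,g(\xi)\,d\si(\xi)$, where $g:=\sum_{l\leq M}i^{-l}Y_l$ satisfies $|g|\leq(CM/\rho)^M$. The distance to a subspace is a continuous seminorm, so by Lemma~\ref{L.plane} this integral is within $(CM/\rho)^M(Cr/M)^M$ of $\cV_\la+i\cV_\la$. Taking real parts,
\[
E_\la(r,R)\leq(Cr/\rho)^M\,.
\]
Since $\rho\gtrsim\min\{R,S\}$, we have $Cr/\rho\leq(r/\min\{R,S\})^{1/2}$ when the constant~$c$ of the statement is small. As $M\gtrsim S$, we are done.
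\end{proof}

\section{Integer forms and close pairs of lattice points}\label{S.pairs}

We now show that $S_\la$ is essentially as large as the multiplicity permits.

\begin{theorem}\label{T.spread}
Let $\TT_\Ga$ be arithmetic. If $d\neq3$, then $S_\la\gtrsim m_\la^{1/(d-1)}$ for every eigenvalue. If $d=3$, then $S_\la\gtrsim m_\la^{1/2-\ep}$ for every eigenvalue, and $S_\la\gtrsim m_\la^{1/2}\gtrsim\la^{1/4}$ for at least $c\La$ distinct eigenvalues in $(\La/2,\La]$ when $\La$ is large.
\end{theorem}

There is nothing to prove for $d=2$. In general, write $Q_\Ga=\be Q$ and $\la=\be n$, where $\be>0$ and $Q(k)=\frac12k\cdot Hk$ has integer coefficients. Thus $H$ is a symmetric integer matrix; we put $D:=\det H$. Let
\begin{gather*}
\cK^n:=\{k\in\ZZ^d:Q(k)=n\}\,,\qquad m(n):=\#\cK^n=m_\la\,,\\
\rho(n,t):=\#\{(k,k')\in\cK^n\times\cK^n:Q(k-k')=t\}\,,\qquad\cP(n,X):=\sum_{1\leq t\leq X}\rho(n,t)\,.
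\end{gather*}
With $v:=k-k'$, the number $\rho(n,t)$ counts the integer solutions of
\begin{equation}\label{system}
Q(k)=n\,,\qquad k\cdot Hv=t\,,\qquad Q(v)=t\,.
\end{equation}
These are the representations by~$Q$ of the binary form $T(x,y):=nx^2+txy+ty^2$, of discriminant $-D_t$, where $D_t:=t(4n-t)$.

The points of~$Z_\la$ given by $k$ and~$k'$ are at distance $(Q(k-k')/n)^{1/2}$. Join them when $0<Q(k-k')\leq X$. By Tur\'an's theorem, this graph has an independent set of size at least $m(n)^2/(m(n)+\cP(n,X))$, so
\begin{equation}\label{Turan}
S_\la\geq\Big(\frac Xn\Big)^{\frac{d-2}2}\frac{m(n)^2}{m(n)+\cP(n,X)}\,,\qquad 0<X\leq n\,.
\end{equation}
In particular, $S_\la\gtrsim m(n)^{1/(d-1)}$ as soon as
\begin{equation}\label{goal}
\cP(n,X_n)\lesssim m(n)\,,\qquad\text{where }X_n:=n\,m(n)^{-2/(d-1)}\,.
\end{equation}

\subsection{Local densities}

Let $d\geq4$ and $1\leq t\leq n$. Siegel's mass formula~\cite{Siegel} evaluates a weighted average, over the genus of~$Q$, of the number of representations of~$T$. Keeping only the term of~$Q$, we get
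\begin{equation}\label{Siegel}
\rho(n,t)\lesssim D_t^{\frac{d-3}2}\prod_p\be_p(t)\,,
\end{equation}
where the primes are taken in increasing order and
\[
\be_p(t):=\lim_{j\to\infty}p^{j(3-2d)}\,\#\{\text{solutions of \eqref{system} modulo }p^j\}\,.
\]
When $d=4$ we need the Kronecker symbols $\chi:=\big(\frac{4D}\cdot\big)$ and $\chi_t:=\big(\frac{-4DD_t}\cdot\big)$. The latter is a nonprincipal character modulo $4DD_t$.

\begin{lemma}\label{L.local}
Let $p^\ka$ be the exact power of~$p$ dividing $\gcd(n,t)$.
\begin{enumerate}
\item If $p\nmid2DD_t$, then $\be_p=1+O(p^{-2})$ for $d\geq5$, and $\be_p=(1-\chi(p)p^{-2})(1+\chi_t(p)/p)$ for $d=4$.
\item If $d\geq5$, then $\be_p=1+O(p^{-1/2})$ for all~$p$.
\item If $d=4$, then $\be_p\lesssim\ka+1$ for all~$p$, and $\be_p=1+\ka\chi(p)+O(p^{-1/4})$ when $\ka\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case~(1), Hensel's lemma reduces the count to $j=1$. Diagonalize~$T$ modulo~$p$, choose the first vector, and then choose the second in its orthogonal complement. A nondegenerate form in $i$ variables over~$\mathbb F_p$ takes a value $w\neq0$ exactly $p^{i-1}(1\pm p^{-\lfloor i/2\rfloor})$ times. The sign is $-(\frac{\det}p)$ for $i=4$ and $(\frac{-w\det}p)$ for $i=3$, where $\det$ is the product of the coefficients in a diagonalization. This gives~(1).

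For the rest, let $\psi$ be the standard character of $\QQ_p/\ZZ_p$. For a symmetric $2\times2$ matrix~$A$ over $\QQ_p/\ZZ_p$, set $\langle A,T\rangle:=A_{11}n+A_{12}t+A_{22}t$ and
\[
G(A):=\int_{\ZZ_p^{2d}}\psi\big(A_{11}Q(k)+A_{12}\,k\cdot Hv+A_{22}Q(v)\big)\,dk\,dv\,.
\]
Each $A\neq0$ equals $p^{-a}A'$, with $a\geq1$ and $A'$ an integer matrix modulo~$p^a$ not divisible by~$p$. We say that $A$ has type $(a,b)$, where $b:=\min\{a,v_p(\det A')\}$. By orthogonality of characters,
\[
\be_p=1+\sum_{a\geq1}\sum_{b=0}^a\Sigma_{a,b}\,,\qquad\Sigma_{a,b}:=\sum_{A\text{ of type }(a,b)}G(A)\,\psi(-\langle A,T\rangle)\,.
\]
The phase in $G(A)$ has Hessian $A\otimes H$. Expanding the square, and then using the Smith normal form of~$A'$, we find
\[
|G(A)|^2\leq\operatorname{meas}\{w\in\ZZ_p^{2d}:(A\otimes H)w\in\ZZ_p^{2d}\}\leq D^2p^{-d(2a-b)}\,.
\]
If $b\geq1$, a diagonal entry of~$A'$ is a unit, so
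\begin{equation}\label{rank1}
A'\equiv s\,\ell\otimes\ell\pmod{p^b}\,,\qquad p\nmid s\,,\quad\ell=(1,y)\text{ or }(y,1)\,.
\end{equation}
Hence there are at most $2p^{3a-b}$ matrices of type $(a,b)$, a bound that is obvious for $b=0$. Consequently
\begin{equation}\label{trivial}
|\Sigma_{a,b}|\lesssim p^{-(d-3)(a-b)-(d-4)b/2}\,,
\end{equation}
which proves~(2).

Let now $d=4$ and $b>\ka$. For a unit~$u$, the matrices $A$ and $u^2A$ have the same type and the same Gauss sum. So in $\Sigma_{a,b}$ we may replace $\psi(-\langle A,T\rangle)$ by the mean of $\psi(-u^2\langle A,T\rangle)$ over $u\in\ZZ_p^\times$. By the usual bound for quadratic Gauss sums, this mean is $O(\min\{1,|\langle A,T\rangle|_p^{-1/2}\})$.

Write $T=p^\ka T'$ and $i:=\lceil(b-\ka)/2\rceil$. By~\eqref{rank1}, $\langle A',T'\rangle\equiv sT'(\ell)$ modulo~$p^b$. As a polynomial in~$y$, $T'(\ell)$ has degree at most two and a unit coefficient. Its roots modulo~$p^i$ lie in at most two classes modulo $p^{\lceil i/2\rceil}$, since otherwise Lagrange interpolation at three roots would make all its coefficients divisible by~$p$. So $p^i$ divides $T'(\ell)$ for a proportion at most $2p^{-(b-\ka)/4}$ of the values of~$y$. For the other values, $|\langle A,T\rangle|_p\geq p^{a-\ka-i+1}\geq p^{(b-\ka)/2}$. In both cases we gain a factor $p^{-(b-\ka)/4}$ over~\eqref{trivial}. Thus, for all $a,b$,
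\[
|\Sigma_{a,b}|\lesssim p^{-(a-b)-\max\{b-\ka,0\}/4}\,.
\]
Summing gives $\be_p\lesssim\ka+1$, as well as $\be_p=1+\ka\Sigma_{1,1}+O(p^{-1/4})$ for $\ka\leq1$. Finally, if $\ka=1$ and $p\nmid2D$, each of the $p^2-1$ matrices of type $(1,1)$ has $\psi(-\langle A,T\rangle)=1$ and $G(A)=\chi(p)p^{-2}$, so $\Sigma_{1,1}=\chi(p)(1-p^{-2})$. The primes dividing $2D$ are absorbed by the implicit constant.
\end{proof}

\subsection{The case $d\geq4$}

Put $\fS:=1$ if $d\geq5$ and $\fS:=\prod_{p\mid n}(1+\chi(p)/p)$ if $d=4$. In either case $\fS=n^{o(1)}$.

\begin{lemma}\label{L.average}
If $n$ is large and $n^{1/d}\leq X\leq n$, then $\sum_{t\leq X}\prod_p\be_p(t)\lesssim X\fS^2$.
\end{lemma}

\begin{proof}
Suppose that $d\geq5$. By Lemma~\ref{L.local},
\[
\prod_p\be_p(t)\lesssim\prod_{p\mid D_t}(1+Cp^{-1/2})\lesssim\sum_{q\mid D_t,\ q\text{ square-free}}q^{-1/3}\,.
\]
For each~$t$, the divisors $q>X$ contribute $O(n^\ep X^{-1/3})=O(1)$. As $D_t$ has at most two roots modulo each prime, a square-free $q\leq X$ divides $D_t$ for $O(Xq^{\ep-1})$ values $t\leq X$. The claim follows by summing over~$q$.

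Suppose now that $d=4$. Lemma~\ref{L.local} gives the crude bound
\[
\prod_p\be_p(t)\lesssim n^\ep L(1,\chi_t)\lesssim n^{2\ep}\,.
\]
We may therefore discard any $O(Xn^{-1/21})$ values of~$t$. We first discard those with $\gcd(n,t)>n^{1/20}$, which number $O(Xn^{\ep-1/20})$.

Next we use~\cite[Proposition~2.2]{GS}: for large~$Y$, all but $Y^{1/50}$ primitive characters~$\chi^*$ of conductor at most~$Y$ satisfy
\begin{equation}\label{Euler}
L(1,\chi^*)=(1+o(1))\prod_{p\leq(\log Y)^{800}}(1-\chi^*(p)/p)^{-1}\,.
\end{equation}
Take $Y:=16Dn^2$. The primitive character inducing~$\chi_t$ determines the square-free part~$w$ of~$D_t$, and the equation $(2n-t)^2+wj^2=4n^2$ has $O(n^\ep)$ solutions $(t,j)$, uniformly in~$w$. So \eqref{Euler} fails for $O(n^{1/25+\ep})$ values of~$t$, which we discard too.

Let $z:=\frac1{30}\log n$. The sum of $1/p$ over $z<p\leq(\log Y)^{800}$ is bounded, and so is the sum over the $O(\log n)$ primes $p>z$ dividing $2DnD_t$. For the remaining~$t$, it follows from~\eqref{Euler} that the product of the $\be_p(t)$ with $p>z$ and $p\nmid2DD_t$ is bounded. Lemma~\ref{L.local} then gives $\prod_p\be_p(t)\lesssim\prod_pf_p(t)$, where
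\[
f_p(t):=g_p(t)+Cp^{-1/4}\one_{p\mid D_t}+C\sum_{i\geq i_p}\one_{p^i\mid\gcd(n,t)}\,.
\]
Here $g_p:=1$ and $i_p:=1$ for $p>z$, while for $p\leq z$ we take $i_p:=2$ and
\[
g_p(t):=1+\chi_t(p)/p+\chi(p)\one_{p\mid\gcd(n,t)}\,.
\]
Note that $g_p$ is nonnegative and $p$-periodic.

Expand the product $\prod_pf_p$. In a given term, let $q_1$ be the product of the primes at which the second summand was chosen, and $q_2$ the product of the powers~$p^i$ chosen from the third. Terms with $q_2>n^{1/20}$ vanish for the remaining~$t$. By the divisor bound, the terms with $q_1>n^{1/20}$ add up to $O(n^{\ep-1/80})$ for each~$t$, which is negligible. Every other term is a nonnegative function of~$t$ with period at most
\[
q_1q_2\prod_{p\leq z}p\leq n^{1/10}\,4^z\leq X\,,
\]
so its sum over $t\leq X$ is at most $2X$ times its mean. By the Chinese remainder theorem, these terms contribute at most $2X\prod_p\overline{f_p}$, where the bar denotes the mean in~$t$.

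Let $p\leq z$ with $p\nmid2D$. If $p\nmid n$, then $D_t$ has two distinct roots modulo~$p$, so $\sum_{t\bmod p}\chi_t(p)=-\chi(p)$. If $p\mid n$, then $\chi_t(p)=\chi(p)$ whenever $p\nmid t$. Hence
\[
\overline{f_p}=1+2\chi(p)\one_{p\mid n}/p+O(p^{-5/4})\qquad(p\leq z)\,.
\]
For $p>z$ we have $\overline{f_p}=1+O(\one_{p\mid n}/p)+O(p^{-5/4})$. Since $\sum_{p\mid n,\,p>z}1/p\lesssim1$, we conclude that $\prod_p\overline{f_p}\lesssim\fS^2$.
\end{proof}

We can now prove Theorem~\ref{T.spread} for $d\geq4$. If a prime~$p$ divides all the vectors of~$\cK^n$, replacing $n$ by $n/p^2$ does not change~$Z_\la$. So we assume that there is no such prime. Since $S_\la\geq1$, we may also assume that $n$ is large. The circle method gives~\cite[Theorem~11.2]{Iwaniec}
\[
m(n)=c_Q\,n^{\frac d2-1}\prod_p\al_p+O(n^{\frac{d-1}4+\ep})\,,
\]
where $c_Q>0$ and $\al_p$ is the $p$-adic density of solutions of $Q(k)=n$. The standard evaluation by Gauss sums shows that $\al_p=1+O(p^{-3/2})$ for $d\geq5$ and $\al_p=1+\chi(p)\one_{p\mid n}/p+O(p^{-2})$ for $d=4$. Moreover, for each~$p$ some $k\in\cK^n$ is not divisible by~$p$. The gradient $Hk$ then has valuation at most $v_p(D)$, and Hensel's lemma bounds~$\al_p$ from below by a positive constant depending only on $p$ and~$Q$. Using this for the small primes, we obtain
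\[
m(n)\asymp n^{\frac d2-1}\fS\,.
\]
In particular $X_n=n^{1/(d-1)+o(1)}$, so Lemma~\ref{L.average} applies. With~\eqref{Siegel} it gives
\[
\cP(n,X_n)\lesssim(nX_n)^{\frac{d-3}2}X_n\fS^2=\frac{n^{d-2}\fS^2}{m(n)}\lesssim m(n)\,,
\]
which is~\eqref{goal}.

\subsection{The case $d=3$: all eigenvalues}

We use two known results. The first, due to Venkov and Pall for sums of three squares, is~\cite[Proposition~3.4]{ELMV}. It states that a nondegenerate binary form with coefficients $a_1,a_2,a_3$ has $O(f\max|a_i|^\ep)$ representations by~$Q$, where $f^2$ is the largest square dividing all the~$a_i$. Thus $\rho(n,t)\lesssim n^\ep\gcd(n,t)$ for $0<t<4n$, and so
\begin{equation}\label{pairs3}
\cP(n,X)\lesssim n^\ep X\quad(X<4n)\,,\qquad m(n)\lesssim n^{\frac12+\ep}\,.
\end{equation}
The last bound follows from $m(n)(m(n)-2)=\cP(n,4n-1)$.

The second is the theorem of Duke and Schulze-Pillot~\cite{DSP}: every sufficiently large~$n$ that is primitively represented by some form in the spinor genus of~$Q$ is primitively represented by~$Q$, and $m(n)\gtrsim n^{1/2-\ep}$ for such~$n$.

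Write $n=n_0s^2$ with $n_0$ square-free. Let $\cF$ be the set of divisors~$f$ of~$s$ such that $Q$ represents $n_0f^2$ primitively, and put $f_*:=\max\cF$ and $n_*:=n_0f_*^2$.

\begin{lemma}\label{L.spinor}
One has $m(n)\lesssim n_*^{1/2+\ep}$.
\end{lemma}

\begin{proof}
Sorting the vectors of~$\cK^n$ by their greatest common divisor gives $m(n)\leq\sum_{f\in\cF}m(n_0f^2)$. By~\eqref{pairs3} it suffices to show that $\#\cF\lesssim n_*^\ep$. As $\#\cF\leq f_*$, we may assume that $n_*$ is large.

Let $L:=\ZZ^3$ and take $x\in\QQ^3$ with $Q(x)=n_0$ and $L\cap\QQ x=\ZZ f_*x$. For each prime~$p$ choose $f_{(p)}\in\cF$ with the largest $p$-adic valuation, and call $p$ {\em excessive}\/ if $v_p(f_{(p)})>v_p(f_*)$. By Witt's theorem there is $\tau_p\in\mathrm{SO}_Q(\QQ)$ with $\tau_pL\cap\QQ x=\ZZ f_{(p)}x$.

Given a nonempty set~$I$ of excessive primes, let $L_I$ be the lattice whose localization is that of $\tau_pL$ at each $p\in I$ and that of~$L$ elsewhere. It belongs to the genus of~$L$ and primitively represents $n_0f_I^2$, where
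\[
f_I:=f_*\prod_{p\in I}p^{v_p(f_{(p)})-v_p(f_*)}\,.
\]
Since $f_I$ divides~$s$ and exceeds~$f_*$, the theorem of Duke and Schulze-Pillot shows that $L_I$ is not in the spinor genus of~$L$.

Now, the proper spinor genera in the genus of~$L$ are parametrized by a finite abelian quotient~$\mathcal G$ of the adelic rotation group~\cite[\S102]{OMeara}. The class of~$L_I$ is the product over $p\in I$ of the classes of the~$L_{\{p\}}$. Among any $\#\mathcal G$ elements of~$\mathcal G$ some nonempty subfamily has trivial product, so there are fewer than $\#\mathcal G$ excessive primes. Every element of~$\cF$ divides the integer $f_*\prod_{p\text{ excessive}}f_{(p)}\leq f_*^{\#\mathcal G}$, and the divisor bound finishes the proof.
\end{proof}

Since $Z_{\be n_*}\subset Z_\la$, we can apply~\eqref{Turan} to~$n_*$, with $X=n_*^{1/2}$. As $n_*$ is primitively represented, $m(n_*)\gtrsim n_*^{1/2-\ep}$. By~\eqref{pairs3},
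\[
S_\la\gtrsim n_*^{-1/4}\,\frac{n_*^{1-2\ep}}{n_*^{1/2+\ep}}=n_*^{1/4-3\ep}\,.
\]
Lemma~\ref{L.spinor} then gives $S_\la\gtrsim m_\la^{1/2-\ep}$, after renaming~$\ep$.

\subsection{The case $d=3$: a positive proportion of eigenvalues}

We claim that
\begin{equation}\label{meanP}
\sum_{n\leq Y}\cP(n,X)\lesssim XY\,,\qquad1\leq X\leq4Y\,.
\end{equation}
Indeed, write $v=jw$ in~\eqref{system}, with $w$ primitive and $1\leq j\lesssim\sqrt X/|w|$. Then $k$ lies in a coset of the rank two lattice $\{k\in\ZZ^3:k\cdot Hw=0\}$. This lattice has covolume $\asymp|w|$, so its successive minima are $O(|w|)=O(\sqrt Y)$. The coset therefore contains $O(Y/|w|)$ points with $Q(k)\leq Y$. Summing over $j$ and~$w$, we get $Y\sqrt X\sum_{0<|w|\lesssim\sqrt X}|w|^{-2}\lesssim XY$.

The case $X=4Y$ gives $\sum_{n\leq Y}m(n)^2\lesssim Y^2$, while $\sum_{Y/2<n\leq Y}m(n)\asymp Y^{3/2}$ for large~$Y$. By the Cauchy--Schwarz inequality, $m(n)\gtrsim\sqrt Y$ for at least $cY$ integers $n\in(Y/2,Y]$. They all have $X_n\leq C\sqrt Y$. By~\eqref{meanP} with $X=C\sqrt Y$ and Markov's inequality, at least half of them satisfy $\cP(n,X_n)\lesssim\sqrt Y\lesssim m(n)$. This is~\eqref{goal}, and the proof of Theorem~\ref{T.spread} is complete.

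\section{Proof of the main results}\label{S.proof}

\begin{proof}[Proof of Theorems~\ref{T.main} and~\ref{T.3}]
The lower bounds are Theorem~\ref{T.lower}. In each case where an upper bound is claimed, Theorem~\ref{T.spread} gives $S_\la\geq c_1N$ for some constant $c_1\in(0,1)$. Apply Theorem~\ref{T.upper} with $S=c_1N$. If $r/R_*$ is small enough,
\[
E_\la(r,R)\leq\Big(\frac r{c_1R_*}\Big)^{cc_1N}\leq\Big(\frac r{R_*}\Big)^{cc_1N/2}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C.seq}]
Suppose that the torus is arithmetic and $m_{\la_j}\to\infty$. Given~$r$, Theorems~\ref{T.main} and~\ref{T.3}(1) show that $E_{\la_j}(r+1,R)\to0$ for a large fixed~$R$. A global solution is bounded on~$B_R$, and interior elliptic estimates turn uniform convergence on~$B_{r+1}$ into convergence in $C^l(B_r)$.

Conversely, if inverse localization holds then the torus is arithmetic by Lemma~\ref{L.irr}. Moreover, any given number of linearly independent solutions have linearly independent approximations in~$\cV_{\la_j}$ for all large~$j$. Hence $m_{\la_j}\to\infty$.
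\end{proof}

\section{Applications to general domains and to nodal sets}\label{S.app}

In this section the torus is arithmetic, and $(\la,N)$ is any pair for which Theorem~\ref{T.main} or~\ref{T.3} asserts the upper bound. We first replace balls by general compact sets.

\begin{theorem}\label{T.domains}
Let $K\subset\RR^d$ be compact with connected complement, and let $\Omega\supset K$ be open. There are $c,C>0$, depending also on $K$ and~$\Omega$, such that every bounded real solution~$h$ of~\eqref{Helm} on~$\Omega$ satisfies
\[
\inf_{v\in\cV_\la}\|h-v\|_{C(K)}\leq Ce^{-cN}\|h\|_{L^\infty(\Omega)}\,.
\]
In particular, if $d=3$, $|h|\leq1$ and $0<\ep<\frac12$, an error below~$\ep$ is attained at an eigenvalue $\la\leq C\log^4(1/\ep)$.
\end{theorem}

\begin{proof}
Fix $r$ with $K\subset B_r$. We may assume that $N$ is large, so $E_\la(r,R)\leq e^{-cN}$ for a suitable fixed~$R$. By duality, it suffices to bound $\int h\,d\mu$ for a real measure~$\mu$ on~$K$, of total variation at most~1, that annihilates~$\cV_\la$.

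Let $\Phi$ be a real radial fundamental solution of $\De+1$ and $w:=\Phi*\mu$. For $|y|\geq R+1$, the functions $\Phi(y-\cdot)$ are uniformly bounded solutions on~$B_R$, so $|w(y)|\leq Ce^{-cN}$. On the connected set $\RR^d\setminus K$, the function~$w$ solves~\eqref{Helm} and is locally bounded independently of~$\mu$. The three-ball inequality for the harmonic function $e^tw(y)$, applied along chains of balls, then gives $|w|\leq Ce^{-cN}$ on any compact subset of $\RR^d\setminus K$, with constants depending on that subset.

Take $\phi\in C_c^\infty(\Omega)$ equal to~1 near~$K$. The function $g:=(\De+1)(\phi h)$ is supported in a fixed compact subset of $\Omega\setminus K$, and $|g|\leq C\|h\|_{L^\infty(\Omega)}$. Since $\phi h=\Phi*g$, we have $\int h\,d\mu=\int wg\,dy$, and the estimate follows. For the last claim, use the eigenvalues of Theorem~\ref{T.3}(2), for which $N\gtrsim\la^{1/4}$.
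\end{proof}

The exponent~4 cannot be lowered, even for concentric balls, by Theorem~\ref{T.lower} and~\eqref{pairs3}. Unlike in~\cite{Charron}, we have not tracked how the constants depend on the domain.

In~\cite{EGP}, inverse localization is used to produce nodal components of any prescribed compact topology along a special sequence of eigenvalues. By Corollary~\ref{C.seq}, that construction works for every eigenvalue of sufficiently large multiplicity. One can also prescribe singular points of the nodal set, which approximation alone would not preserve:

\begin{theorem}\label{T.jets}
Let $l\leq cN$. For every real solution~$h$ of~\eqref{Helm} near the origin, some $v\in\cV_\la$ satisfies $v(x)=h(x)+O(|x|^{l+1})$ as $x\to0$. In particular, every nonzero real homogeneous harmonic polynomial of degree at most $cN$ is the leading Taylor term of an eigenfunction with eigenvalue~$\la$.
\end{theorem}

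\begin{proof}
For small~$c$ we have $dl<c_0S_\la$ by Theorem~\ref{T.spread}. Letting $s\to\infty$ in~\eqref{small}, we see that a polynomial~$P$ of degree at most~$l$ that vanishes on~$Z_\la$ vanishes on the whole sphere. It is then divisible by $|\xi|^2-1$, so $P(-i\nabla)h(0)=0$. By linear algebra, there are numbers $a_\zeta$ such that
\[
P(-i\nabla)h(0)=\sum_{\zeta\in Z_\la}a_\zeta P(\zeta)
\]
for all~$P$ of degree at most~$l$. Take $v:=\operatorname{Re}\sum a_\zeta e_\zeta$. The last assertion is the case $h=j_l(|x|)\,Y_l(x/|x|)$.
\end{proof}

The Taylor polynomials of order~$l$ of Helmholtz solutions form a space of dimension $\asymp(l+1)^{d-1}$, so the first assertion of Theorem~\ref{T.jets} fails for $l\geq Cm_\la^{1/(d-1)}$.

\end{document}
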